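\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}

\title{Recurrence and multifractal analysis without pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the conditional variational principle of Iommi, Jordan and Todd for quotients of Birkhoff sums on the recurrent set of an expanding interval map coded by a mixing countable Markov shift. No thermodynamic formalism is used: both inequalities come from one construction of Bernoulli measures and the intermediate value theorem. The proof covers every level except the two endpoints of the range of periodic averages. The original statement can include these endpoints, and we show by an example that it is false there in general.
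\end{abstract}

\maketitle

\section{Introduction}

Multifractal analysis sorts the points of a dynamical system by their asymptotic behaviour and asks how large each class is. For an expanding interval map $T$ and potentials $\phi$ and $\psi>0$, the classes considered here are the level sets
\[
J(\alpha):=\left\{x:\lim_{n\to\infty}\frac{S_n\phi(x)}{S_n\psi(x)}=\alpha\right\},
\qquad\text{where } S_n\phi:=\sum_{i=0}^{n-1}\phi\circ T^i .
\]
A \emph{conditional variational principle} identifies the Hausdorff dimension of $J(\alpha)$ with the supremum of entropy divided by Lyapunov exponent, over the invariant measures $\mu$ for which $\int\phi\dd\mu/\int\psi\dd\mu=\alpha$. Results of this kind can be found in \cite{bs,flw} for maps with finitely many branches, and in \cite{fjlr,ij} for maps with countably many full branches.

When the coding is an arbitrary mixing countable Markov shift, a set of large dimension may escape to infinity, unseen by any invariant probability measure. Iommi, Jordan and Todd \cite[Theorem 2.3]{ijt} showed that the principle survives on the recurrent part of $J(\alpha)$. Following \cite{bs,h}, they compare both sides with the Gurevich pressure of $q(\phi-\alpha\psi)-s\log|T'|$. Their argument needs the variational principle for unbounded potentials \cite{ijt2} and Sarig's approximation of the pressure by compact subsystems \cite{sa}, made uniform in $q$. On those subsystems it needs equilibrium states, the analyticity of the pressure and the formula for its derivative.

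Two later works are close to this theorem. Rush \cite{r} proved a version for countably many Birkhoff averages, in which the constraint on the measures holds only in a limit. He passes to a suspension and applies the entropy density theorem of \cite{itv}. Iommi, Jordan and Velozo \cite[Lemma 2.2]{ijv} approximate an invariant measure by compactly supported ergodic ones while controlling unbounded potentials. They use the ergodic decomposition, a count of typical orbit segments and the variational principle on a compact subsystem.

The purpose of this note is to prove the theorem without any of these tools. We use elementary properties of entropy, the ergodic theorem, and the classical lower bound for the dimension of an ergodic measure on finitely many symbols, whose proof we recall. The idea is as follows. A random word of length $n$ whose \emph{first and last} symbols are bounded can be closed into a loop at a cost independent of $n$, and independent copies of the loop define an ergodic measure. If the mean of $S_n(\phi-\alpha\psi)/n$ is small, then giving a little weight to a periodic word makes the integral of $\phi-\alpha\psi$ exactly zero. This is Lemma~\ref{lem:main}. The lower bound follows by drawing the word from an invariant measure, ergodic or not, and the upper bound by drawing it from a cover of the level set.

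The ingredients have a history. The closest method is the Bernoulli approximation of Fan, Jordan, Liao and Rams \cite[Section 3.1]{fjlr}, who apply it on the full shift both to measures and to covers; see also \cite{jjop}. The weights that we put on a cover are those of Misiurewicz's proof of the variational principle (see \cite[Chapter 9]{w}). Covering at return times is taken from \cite{ijt}, and connecting words between finitely many symbols are used in \cite{itv,ijv}. Correcting an average with orbits that lie on either side of the target is also a familiar device; compare \cite{a}. Our contribution is to combine these into one lemma, which holds on every mixing countable Markov shift, meets the constraint exactly and yields both inequalities.

The statement in \cite{ijt} needs one correction. It is made for all $\alpha$ strictly between the extreme limits of $S_n\phi/S_n\psi$ over \emph{all} orbits, whereas its proof requires \emph{periodic} orbits on both sides of $\alpha$. Transient orbits can have averages outside the range seen by invariant measures, as Rush points out in \cite[Section 2]{r}. We prove the formula for every real $\alpha$ other than the two endpoints of the periodic range. In Section~\ref{sec:ex} we show that it can fail at such an endpoint under all the hypotheses of \cite{ijt}, so this exception cannot be removed.

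\section{Notation and statement of the main result}

We recall the setting of \cite{ijt}, state the theorem and list the standard facts used in its proof.

\subsection{Symbolic spaces}
Let $(\Sigma,\sigma)$ be a one-sided Markov shift on the alphabet $\N=\{1,2,\dots\}$. We assume that it is topologically mixing: any two symbols are joined by admissible words of every sufficiently large length. For $\eta:\Sigma\to\R$, let $\var_n\eta$ be the supremum of $|\eta(x)-\eta(y)|$ over pairs with the same first $n$ symbols. The class $\mathcal R$ of \emph{locally H\"older} potentials consists of those $\eta$ for which there are $C>0$ and $\gamma\in(0,1)$ with $\var_n\eta\le C\gamma^n$ for all $n\ge1$. We put $\mathcal R_0:=\{\eta\in\mathcal R:\inf\eta>0\}$. A potential $\eta\in\mathcal R$ may be unbounded, but it is bounded on each cylinder $[w]=[w_1\dots w_n]$, and
\begin{equation}\label{eq:dist}
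|S_n\eta(x)-S_n\eta(y)|\le D(\eta):=\sum_{i\ge1}\var_i\eta<\infty
\qquad\text{for } x,y\in[w_1\dots w_n].
\end{equation}

\subsection{The class of maps}
Let $X_1,X_2,\dots$ be disjoint subintervals of a compact interval $X$, with $\dim_H\overline{\bigcup_j\partial X_j}=0$. For $T:\bigcup_jX_j\to X$, let $X^\infty$ be the set where all iterates of $T$ are defined. Throughout, $g:=\log|T'|$.

\begin{defi}\label{def:emv}
The map $T$ is an \emph{EMV map} if
\begin{enumerate}
\item it is $C^1$ on the interior of each $X_j$;
\item for some $\xi>1$, every $x\in X^\infty$ satisfies $\liminf_n S_ng(x)/n>\log\xi$;
\item there are a mixing countable Markov shift $\Sigma$ and a continuous bijection $\pi:\Sigma\to X^\infty$ with $T\circ\pi=\pi\circ\sigma$;
\item $g$ is locally H\"older with respect to this coding.
\end{enumerate}
\end{defi}

We identify $x\in X^\infty$ with its code $x_1x_2\dots$, and likewise for potentials and measures. As in \cite[proof of Lemma 3.6]{ijt}, where cylinders are measured with the mean value theorem, the definition is understood in its usual geometric sense. That is, codes are itineraries, the branches are continuous and monotone, and the variations of $g$ are taken over the intervals
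\[
I_n(x):=X_{x_1}\cap T^{-1}X_{x_2}\cap\dots\cap T^{-(n-1)}X_{x_n}.
\]
The interval $T^nI_n(x)$ lies in $X$ and contains $T[x_n]$, which has more than one point. The mean value theorem therefore gives positive constants $C,r_1,r_2,\dots$ such that
\begin{equation}\label{eq:length}
r_{x_n}e^{-S_ng(x)}\le|I_n(x)|\le Ce^{-S_ng(x)}\qquad\text{for all } x\in X^\infty,\ n\in\N.
\end{equation}

The \emph{recurrent set} $X_R$ consists of the points whose code contains some symbol infinitely often. Given $\phi\in\mathcal R$ and $\psi\in\mathcal R_0$, we write $J_R(\alpha):=J(\alpha)\cap X_R$. Let $\alpha_m$ and $\alpha_M$ be the infimum and supremum of $\lim_nS_n\phi(x)/S_n\psi(x)$ over all $x\in X^\infty$ for which the limit exists. Let $\beta_m$ and $\beta_M$ be the infimum and supremum over periodic $x$ only. Thus
\[
-\infty\le\alpha_m\le\beta_m\le\beta_M\le\alpha_M\le\infty.
\]

We denote by $\M$ the set of $T$-invariant probability measures, and by $\M_c$ the set of ergodic ones carried by finitely many of the $X_j$. The entropy of $\mu\in\M$ is $h(\mu)$ and its Lyapunov exponent is $\lambda(\mu):=\int g\dd\mu$. By condition (2) and the ergodic theorem, if $\lambda(\mu)<\infty$ then $\lambda(\mu)\ge\log\xi$, and in particular $g\in L^1(\mu)$.

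\subsection{Hausdorff dimension}
We write $\mathcal H^s$ for Hausdorff measure and $\dim_H$ for Hausdorff dimension, and adopt the convention $\dim_H\emptyset=\sup\emptyset=0$. We need the following form of the mass distribution principle (see \cite{fa}).

\begin{lema}\label{lem:mass}
Let $a,b>0$, let $\nu$ be a probability measure on $X^\infty$ and let $\nu(A)>0$. Suppose that each $x\in A$ satisfies $\nu(I_n(x))\le e^{-an}$ and $|I_n(x)|\ge e^{-bn}$ for all large $n$. Then $\dim_HA\ge a/b$.
\end{lema}

\begin{proof}
Passing to a subset of positive measure, we may assume that the inequalities hold on $A$ for all $n\ge n_0$. For such $n$, an interval $U$ with $e^{-b(n+1)}\le|U|<e^{-bn}$ meets at most two of the disjoint intervals $I_n(x)$, $x\in A$. Hence $\nu(A\cap U)\le2e^{-an}\le2e^a|U|^{a/b}$. Summing over a cover gives $\mathcal H^{a/b}(A)>0$.
\end{proof}

If $\nu\in\M_c$, then almost surely $-\frac1n\log\nu(I_n(x))\to h(\nu)$, by the Shannon--McMillan--Breiman theorem for a finite alphabet. Also $-\frac1n\log|I_n(x)|\to\lambda(\nu)$, by \eqref{eq:length} and the ergodic theorem. The lemma thus gives the classical bound (compare \cite{hr})
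\begin{equation}\label{eq:dim}
\dim_HA\ge\frac{h(\nu)}{\lambda(\nu)}\qquad\text{whenever }\nu\in\M_c\text{ and }\nu(A)=1 .
\end{equation}
Geometry enters Section~\ref{sec:proof} only through \eqref{eq:dim} and the upper bound in \eqref{eq:length}. Both facts are also used in \cite{ijt}.

\subsection{Main results}
For $\alpha\in\R$ let
\[
\M(\alpha):=\left\{\mu\in\M:\frac{\int\phi\dd\mu}{\int\psi\dd\mu}=\alpha,\ \max\left\{\lambda(\mu),\int\psi\dd\mu\right\}<\infty\right\}.
\]
Note that $\phi$, $\psi$ and $g$ are integrable for every measure in $\M(\alpha)$.

\begin{teo}\label{thm:main}
Let $T$ be an EMV map, $\phi\in\mathcal R$, $\psi\in\mathcal R_0$ and $\alpha\in\R\setminus\{\beta_m,\beta_M\}$. Suppose that
\begin{equation}\label{eq:K}
\limsup_{n\to\infty}\frac{S_n\psi(x)}n<\infty\qquad\text{for every }x\in J_R(\alpha).
\end{equation}
Then
\[
\dim_HJ_R(\alpha)=\sup\left\{\frac{h(\mu)}{\lambda(\mu)}:\mu\in\M(\alpha)\right\},
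\]
and the supremum is unchanged if it is restricted to $\M(\alpha)\cap\M_c$.
\end{teo}

Condition \eqref{eq:K} is automatic when $\psi\equiv1$, which gives the following.

\begin{coro}[Birkhoff spectrum]
Let $T$ be an EMV map, $\phi\in\mathcal R$ and $\psi\equiv1$. For every $\alpha\in\R\setminus\{\beta_m,\beta_M\}$,
\[
\dim_HJ_R(\alpha)=\sup\left\{\frac{h(\mu)}{\lambda(\mu)}:\mu\in\M,\ \int\phi\dd\mu=\alpha,\ \lambda(\mu)<\infty\right\}.
\]
\end{coro}

\begin{rem}
In \cite[Theorem 2.3]{ijt} the bound in \eqref{eq:K} is assumed to be uniform in $x$, and $\alpha$ ranges over $(\alpha_m,\alpha_M)$. The proof of \cite[Lemma 3.2]{ijt} takes for granted that $\alpha_m=\beta_m$ and $\alpha_M=\beta_M$. Whenever this is so, Theorem~\ref{thm:main} contains the whole of that statement. Otherwise it omits at most two values of $\alpha$, at which the statement is false in general by Proposition~\ref{prop:ex}.
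\end{rem}

\subsection{Entropy}
The facts below are standard; see \cite[Chapter 4 and Theorem 8.1]{w}. For a finite partition $\Q$, the quantity $H_\mu(\Q):=-\sum_{Q\in\Q}\mu(Q)\log\mu(Q)$ is concave in $\mu$ and increases when $\Q$ is refined. Conditioning on a partition $\{G,G^c\}$ with $\mu(G)>0$ gives
\begin{equation}\label{eq:cond}
H_\mu(\Q)\le\log2+H_{\mu(\cdot|G)}(\Q)+\mu(G^c)\log\#\Q .
\end{equation}
Write $\Q^n:=\bigvee_{i<n}T^{-i}\Q$, and let $\Q_q$ be the partition into $[1],\dots,[q-1]$ and the complement of their union. The partitions $\Q_q^q$ increase with $q$ and generate the Borel sets, so for $\mu\in\M$ we have
\begin{equation}\label{eq:ent}
h(\mu)=\sup_qh(\mu,\Q_q),\qquad\text{where } h(\mu,\Q)=\inf_n\frac1nH_\mu(\Q^n).
\end{equation}
Finally, entropy is affine in the measure, does not increase under factor maps, and is multiplied by $N$ when $T$ is replaced by $T^N$.

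\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $f:=\phi-\alpha\psi\in\mathcal R$ and
\[
V(\alpha):=\sup_{\mu\in\M(\alpha)}\frac{h(\mu)}{\lambda(\mu)},\qquad
\E(\alpha):=\sup_{\nu\in\M(\alpha)\cap\M_c}\frac{h(\nu)}{\lambda(\nu)} .
\]
Clearly $\E(\alpha)\le V(\alpha)$. Every $\nu\in\M(\alpha)\cap\M_c$ gives full measure to $J_R(\alpha)$, so $\E(\alpha)\le\dim_HJ_R(\alpha)$ by \eqref{eq:dim}. We have to reverse these two inequalities. Until Lemma~\ref{lem:out} we assume that $\beta_m<\alpha<\beta_M$.

\begin{defi}
A probability measure $\rho$ on $X^\infty$, not necessarily invariant, has \emph{type $(k,n)$} if it is carried by finitely many cylinders $[w_1\dots w_n]$ with $w_1,w_n\le k$. We write $H_n(\rho):=-\sum_{|w|=n}\rho[w]\log\rho[w]$.
\end{defi}

Such a measure can be turned into an invariant one. Fix $k$. By mixing, we can choose $\ell$ and words $u_j,v_j$ of length $\ell$, for $j\le k$, such that $u_j$ begins with $1$ and both $u_jj$ and $jv_j1$ are admissible. For an admissible word $w$ of length $n$ with $w_1,w_n\le k$, put $\widehat w:=u_{w_1}wv_{w_n}$. These words have length $N:=n+2\ell$ and can be concatenated freely. Given $\rho$ of type $(k,n)$, let $m$ be the law of the point $\widehat w^{(1)}\widehat w^{(2)}\dots$, where the $w^{(i)}$ are independent and equal $w$ with probability $\rho[w]$. Set
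\[
\widehat\rho:=\frac1N\sum_{i=0}^{N-1}T^i_*m .
\]

\begin{lema}\label{lem:close}
We have $\widehat\rho\in\M_c$ and $Nh(\widehat\rho)=H_n(\rho)$. For each $\eta\in\mathcal R$ there is a constant $C(\eta,k)$, independent of $n$ and $\rho$, such that
\[
\left|N\int\eta\dd\widehat\rho-\int S_n\eta\dd\rho\right|\le C(\eta,k).
\]
\end{lema}

\begin{proof}
As $w\mapsto\widehat w$ is injective, $(T^N,m)$ is a Bernoulli shift on finitely many words, with entropy $H_n(\rho)$. So $\widehat\rho$ is $T$-invariant and uses finitely many symbols. It is ergodic because $\widehat\rho(A)=m(A)\in\{0,1\}$ whenever $T^{-1}A=A$. The systems $(T^N,m)$ and $(T^N,T^i_*m)$ are factors of each other, through $T^i$ and $T^{N-i}$, so they have the same entropy. Since entropy is affine, $Nh(\widehat\rho)=H_n(\rho)$.

Let $B$ bound $|\eta|$ on the cylinders of the finitely many symbols that occur in the words $u_j,v_j$. By \eqref{eq:dist}, $|S_N\eta(x)-S_n\eta(y)|\le D(\eta)+2\ell B$ for $x\in[\widehat w]$ and $y\in[w]$. The last claim follows because $m[\widehat w]=\rho[w]$ and $N\int\eta\dd\widehat\rho=\int S_N\eta\dd m$.
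\end{proof}

Both bounds will be deduced from the next lemma.

\begin{lema}\label{lem:main}
Let $s,c>0$. Suppose that for every $\eps>0$ there is $k$ such that, for infinitely many $n$, some measure $\rho$ of type $(k,n)$ satisfies
\begin{equation}\label{eq:hyp}
\left|\int S_nf\dd\rho\right|\le\eps n\qquad\text{and}\qquad H_n(\rho)-s\int S_ng\dd\rho\ge cn .
\end{equation}
Then $\E(\alpha)>s$.
\end{lema}

\begin{proof}
Since $\beta_m<\alpha<\beta_M$, there are periodic points $y^+,y^-$ and constants $a,b>0$ such that, for all large $n$,
\[
\pm S_nf(y^\pm)\ge an\qquad\text{and}\qquad sS_ng(y^\pm)\le bn .
\]
Put $\tau:=c/(2b+2c)$ and $\eps:=\tau a/2$. Take the corresponding $k$, and increase it so that it bounds the symbols of $y^+$ and $y^-$. Now fix $n$ and $\rho$ as in \eqref{eq:hyp}, with $n$ so large that the inequalities above hold, $\eps n>C(f,k)$ and $cn/2>sC(g,k)$.

For $|t|\le\tau$ let
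\[
\rho_t:=(1-|t|)\rho+|t|\delta_{y^\pm},
\]
where $\pm$ is the sign of $t$. These measures have type $(k,n)$. By \eqref{eq:hyp} and the concavity of $H_n$,
\begin{gather*}
H_n(\rho_t)-s\int S_ng\dd\rho_t\ge(1-\tau)cn-\tau bn=\frac{cn}2,\\
\pm\int S_nf\dd\rho_{\pm\tau}\ge\tau an-\eps n=\eps n .
\end{gather*}
Lemma~\ref{lem:close} and the choice of $n$ turn these inequalities into
\[
h(\widehat\rho_t)>s\lambda(\widehat\rho_t)\quad\text{for all }|t|\le\tau,
\qquad
\int f\dd\widehat\rho_{-\tau}<0<\int f\dd\widehat\rho_\tau .
\]
The Bernoulli measures $m_t$ that define $\widehat\rho_t$ live on one full shift on finitely many words. Their weights are continuous in $t$, and $S_Nf$ is continuous on this compact space. Hence $\int f\dd\widehat\rho_t=\frac1N\int S_Nf\dd m_t$ is continuous in $t$, and it vanishes for some $t$. For that value, $\widehat\rho_t\in\M(\alpha)\cap\M_c$, and so $\E(\alpha)>s$.
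\end{proof}

For the lower bound on the dimension we obtain $\rho$ by conditioning an invariant measure.

\begin{lema}\label{lem:low}
We have $V(\alpha)\le\E(\alpha)$.
\end{lema}

\begin{proof}
Let $0<s<V(\alpha)$. By \eqref{eq:ent} there are $\mu\in\M(\alpha)$ and $\Q=\Q_q$ such that
\[
2c:=h(\mu,\Q)-s\lambda(\mu)>0 .
\]
Given $\delta\in(0,1/2)$, choose $k$ with $\mu\{x:x_1>k\}<\delta/2$. By invariance, for every $n$ the set $\{x:x_1,x_n\le k\}$ has measure greater than $1-\delta$. It therefore contains a finite union $G$ of cylinders of length $n$ with $\mu(G)>1-\delta$. The measure $\rho:=\mu(\cdot|G)$ has type $(k,n)$. As the cylinders of length $n$ refine $\Q^n$, \eqref{eq:cond} and \eqref{eq:ent} give
\[
nh(\mu,\Q)\le H_\mu(\Q^n)\le\log2+H_n(\rho)+\delta n\log q .
\]
For $\eta\in L^1(\mu)$ and $i\ge0$, invariance also gives
\begin{align*}
\left|\int\eta\circ T^i\dd\rho-\int\eta\dd\mu\right|
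&\le\left(\frac1{\mu(G)}-1\right)\|\eta\|_1+\int_{G^c}|\eta|\circ T^i\dd\mu\\
&\le2\delta\|\eta\|_1+\sqrt\delta+\int_{\{|\eta|>1/\sqrt\delta\}}|\eta|\dd\mu=:\omega_\eta(\delta).
\end{align*}
This bound does not depend on $i$ or $n$, and it tends to $0$ with $\delta$. Summing over $i<n$ and using $\int f\dd\mu=0$, we obtain $|\int S_nf\dd\rho|\le n\omega_f(\delta)$ and
\[
H_n(\rho)-s\int S_ng\dd\rho\ge n\big(2c-\delta\log q-s\omega_g(\delta)\big)-\log2 .
\]
Given $\eps>0$, a small enough $\delta$ thus yields \eqref{eq:hyp} for all large $n$. By Lemma~\ref{lem:main}, $\E(\alpha)>s$.
\end{proof}

For the upper bound we obtain $\rho$ by weighting a cover. This is the only step that uses \eqref{eq:K}.

\begin{lema}\label{lem:up}
We have $\dim_HJ_R(\alpha)\le\E(\alpha)$.
\end{lema}

\begin{proof}
Let $0<s<s'<\dim_HJ_R(\alpha)$ and put $2c:=(s'-s)\log\xi$. The set $J_R(\alpha)$ is the union of the sets
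\[
J_k:=\{x\in J(\alpha):x_1\le k,\text{ and }x_n\le k\text{ for infinitely many }n\},\qquad k\in\N,
\]
so we can fix $k$ with $\dim_HJ_k>s'$. Given $\eps>0$, let
\[
G_n:=\{x\in X^\infty:x_1,x_n\le k,\ |S_nf(x)|\le\eps n,\ S_ng(x)\ge n\log\xi\}.
\]
On $J_k$ we have $S_nf=o(S_n\psi)$, and hence $S_nf=o(n)$ by \eqref{eq:K}. Together with condition (2) of Definition~\ref{def:emv}, this shows that each point of $J_k$ lies in infinitely many $G_n$.

Let $E_n\subset G_n$ consist of one point from each cylinder of length $n$ that meets $G_n$. For every $n_0$, the intervals $I_n(x)$ with $n\ge n_0$ and $x\in E_n$ cover $J_k$. By \eqref{eq:length} they have length at most $C\xi^{-n_0}$, and
\[
\sum_{x\in E_n}|I_n(x)|^{s'}\le C^{s'}e^{-2cn}\sum_{x\in E_n}e^{-sS_ng(x)} .
\]
If the last sum were at most $e^{cn}$ for all large $n$, we would get $\mathcal H^{s'}(J_k)=0$, contrary to the choice of $k$. So for infinitely many $n$ there is a finite set $E\subset E_n$ with $Z:=\sum_{x\in E}e^{-sS_ng(x)}>e^{cn}$. The measure
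\[
\rho:=\frac1Z\sum_{x\in E}e^{-sS_ng(x)}\delta_x
\]
has type $(k,n)$, and $|\int S_nf\dd\rho|\le\eps n$. Its atoms lie in different cylinders of length $n$, so
\[
H_n(\rho)-s\int S_ng\dd\rho=\log Z>cn .
\]
By Lemma~\ref{lem:main}, $\E(\alpha)>s$.
\end{proof}

This proves the theorem for $\beta_m<\alpha<\beta_M$. At the remaining levels both sides vanish.

\begin{lema}\label{lem:out}
If $\alpha\notin[\beta_m,\beta_M]$, then $J_R(\alpha)$ and $\M(\alpha)$ are empty.
\end{lema}

\begin{proof}
Let $x\in J_R(\gamma)$ for some $\gamma\in\R$. Since $S_n\psi\ge n\inf\psi\to\infty$, bounded changes in $S_n\phi$ and $S_n\psi$ do not affect the limit of their quotient. Replacing $x$ by an iterate, we may therefore assume that $x_{n+1}=x_1$ for infinitely many $n$. For these $n$, by \eqref{eq:dist}, the quotients at the periodic points $(x_1\dots x_n)^\infty$ tend to $\gamma$. Thus $\gamma\in[\beta_m,\beta_M]$, and $J_R(\alpha)=\emptyset$.

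Now let $\mu\in\M$ with $\phi,\psi\in L^1(\mu)$. Almost every point is recurrent and has finite Birkhoff averages $\phi^*$ and $\psi^*>0$, so $\phi^*/\psi^*\in[\beta_m,\beta_M]$ almost everywhere. Hence $\phi^*-\alpha\psi^*$ is almost everywhere positive or almost everywhere negative. Its integral equals $\int f\dd\mu$, so $\mu\notin\M(\alpha)$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Failure at an endpoint}\label{sec:ex}

This section is not needed for the proof. It shows that $\beta_m$ and $\beta_M$ must be excluded even when they lie in $(\alpha_m,\alpha_M)$. We use the map studied in \cite{sv,bt} and in \cite[Section 4]{ijt}. Fix $\theta\in(1/2,1)$, let $X_j:=(\theta^j,\theta^{j-1}]$ and define
\[
T(x):=\frac{x-\theta}{1-\theta}\quad\text{on }X_1,\qquad
T(x):=\frac{x-\theta^j}{\theta(1-\theta)}\quad\text{on }X_j,\ j\ge2 .
\]
This is an EMV map, and the symbol $j$ may follow $i$ exactly when $j\ge i-1$. Let $\chi(1):=0$ and $\chi(j):=1/j$ for $j\ge2$, and take
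\[
\phi(x):=\sgn(x_1-x_2)+\chi(x_1),\qquad\psi\equiv1 ,
\]
with $\sgn0=0$. The potential $\phi$ is bounded and depends on two symbols, so $\phi\in\mathcal R$. Condition \eqref{eq:K} holds with a uniform bound.

\begin{prop}\label{prop:ex}
For this system $\alpha_m<0=\beta_m<\alpha_M$, and
\[
\sup_{\mu\in\M(0)}\frac{h(\mu)}{\lambda(\mu)}=0<\frac{\log2}{-\log(\theta(1-\theta))}\le\dim_HJ_R(0).
\]
\end{prop}

\begin{proof}
The points with codes $1234\dots$, $111\dots$ and $222\dots$ have Birkhoff averages $-1$, $0$ and $1/2$ respectively. So $\alpha_m<0<\alpha_M$ and $\beta_m\le0$. Since $x_i-x_{i+1}\le1$, we have $\sgn(x_i-x_{i+1})\ge x_i-x_{i+1}$, and therefore
\begin{equation}\label{eq:tele}
S_n\phi(x)\ge x_1-x_{n+1}+\sum_{i=1}^n\chi(x_i),
\end{equation}
with equality if consecutive symbols of $x$ differ by at most one.

Let $\mu\in\M$. Almost every $x$ has $x_{n+1}=x_1$ for infinitely many $n$, so \eqref{eq:tele} and the ergodic theorem give $\int\phi\dd\mu\ge\int\chi(x_1)\dd\mu\ge0$. Thus $\beta_m=0$. Moreover, $\int\phi\dd\mu=0$ forces $\mu(X_1)=1$. Hence $\M(0)$ consists of the Dirac mass at $111\dots$, which has zero entropy.

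Now let $(Y_n)_{n\ge1}$ be the simple symmetric random walk on $\mathbb Z$ with $Y_1=0$, and let $\nu$ be the law of the code $x_n:=|Y_n+\frac12|+\frac12$. This code starts at $1$ and moves from $j$ to $j+1$ or to $\max\{j-1,1\}$ with equal probability. The walk is null recurrent, so almost surely $x\in X_R$ and every symbol has frequency zero. As $\chi(j)\to0$, it follows that $\frac1n\sum_{i\le n}\chi(x_i)\to0$. Also $x_n/n\to0$, by the law of large numbers. Since equality holds in \eqref{eq:tele}, we conclude that $\nu(J_R(0))=1$. Finally, for $\nu$-almost every $x$,
\[
\nu(I_n(x))=2^{-(n-1)},\qquad
|I_n(x)|\ge(\theta(1-\theta))^{n-1}|X_{x_n}|=(\theta(1-\theta))^{n+o(n)} .
\]
Lemma~\ref{lem:mass} gives the stated bound on the dimension.
\end{proof}

Replacing $\phi$ by $-\phi$ produces the same failure at $\beta_M$.

\end{document}
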